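\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CC}{\mathbf C}
\newcommand{\DD}{\mathbf D}
\newcommand{\cM}{\mathcal M}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Nielsen realization for pseudofree actions}
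\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite groups $G$ and the dimensions $d\geq 5$ for which the oriented pseudofree Nielsen realization problem has a positive answer, for closed aspherical $d$-manifolds with hyperbolic fundamental group. We also show that the homological condition (H) in the existence theorem of Davis and L\"uck always holds.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed aspherical topological manifold of dimension $d\geq 5$ whose fundamental group $\pi$ is hyperbolic. A finite subgroup $G\leq \Out(\pi)$ has a preimage $\G\leq\Aut(\pi)$, and since $\pi$ has trivial centre we get an extension
$$1\to\pi\to\G\to G\to 1 .$$
The Nielsen realization problem asks whether $G$ is \emph{realized}, that is, induced by an action of $G$ on $M$ by homeomorphisms. The same question has a positive answer for surfaces \cite{Ker}, and a negative one for general aspherical manifolds \cite{RS}, \cite{BW}. We call $G$ \emph{pseudofree} if every non-trivial element of finite order in $\G$ has finite centralizer. An action realizing such a group is free away from finitely many points \cite[Prop.~2.3]{CDK}.

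The pseudofree case was taken up by L\"uck \cite{Lu} and by Davis and L\"uck \cite{DL}. They realize $G$ when $4\mid d$ or $\G$ has no involutions, under several further hypotheses. These concern orientations, the existence of certain Swan complexes, a homological condition (H), and the condition
\begin{itemize}
\item[(M)] every non-trivial finite subgroup of $\G$ lies in a unique maximal finite subgroup.
\end{itemize}
Hilman, Kirstein and Kremer \cite{HKK} verified (H) for $G$ of prime order, and Kremer \cite{Kr} has further realization results for odd prime order. For other groups it remained open which of the hypotheses can fail, and \cite[\S 1]{DL} lists the pseudofree case as one with no known counterexample. We show that only (M) can fail, and that it rarely does.

\begin{thma}
Let $G\leq\Out(\pi)$ be finite and pseudofree. Assume that $4\mid d$, or that $\G$ has no element of order two.
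\begin{enumerate}
\item[(i)] $G$ is realized if and only if $\G$ satisfies \textup{(M)}.
\item[(ii)] $\G$ satisfies \textup{(M)} unless $G$ contains a non-abelian subgroup of order $pq$, where $p>q$ are odd primes and $2q\mid d$.
\end{enumerate}
\end{thma}

For example, every pseudofree nilpotent group of odd order is realized, and in dimensions $8,16,32,\dots$ every pseudofree group is realized. Both exceptions in Theorem A are genuine, so we obtain a complete list.

\begin{thmb}
Fix a finite group $G$ and an integer $d\geq 5$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every closed oriented aspherical $d$-manifold with hyperbolic fundamental group $\pi$, every orientation-preserving pseudofree subgroup of $\Out(\pi)$ isomorphic to $G$ is realized.
\item[(ii)] Neither of the following holds:
\begin{enumerate}
\item[(a)] $d\equiv 2\pmod 4$ and $|G|$ is even;
\item[(b)] $G$ contains a non-abelian subgroup of order $pq$, where $p>q$ are odd primes and $2q\mid d$.
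\end{enumerate}
\end{enumerate}
\end{thmb}

We do not decide which individual extensions are realized in case (a), and we do not treat orientation-reversing involutions in odd dimensions.

\begin{remark}
The method comes from Hambleton's note \cite{Ha} on pseudofree dihedral actions on spheres. It has two steps. One compares two chain complexes that agree on the singular set, and extracts a periodic resolution from their difference. One then embeds a standard piece equivariantly, using general position, and studies the free complement. We apply the first step to the cochains of a proper $\G$-space with and without compact supports (Lemma \ref{periodic}), and the second in Propositions \ref{odd} and \ref{even}. The surgery needed for existence is that of Davis and L\"uck.

The idea of combining Cappell's UNil elements with hyperbolization is due to Block and Weinberger \cite{BW}. The manifold in Proposition \ref{odd} was suggested by Hillman's Poincar\'e complex with group $S_3*_{\bZ/2}S_3$ (see \cite{Hi}, \cite{BBH}), and its construction is an equivariant form of the splicing of links.
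\end{remark}

\section{The chain complex}

This section does not use hyperbolicity. We assume that $\G$ contains a Poincar\'e duality group $\pi$ of dimension $d\geq 3$ with finite index, and that non-trivial elements of finite order have finite centralizers. It follows that non-trivial finite subgroups have finite normalizers. We also assume that the classifying space for proper actions has a cocompact $\G$-CW model $E$. Hyperbolic groups have such a model \cite{MS}.

By Shapiro's lemma and Poincar\'e duality, for every abelian group $A$ we have
\begin{equation}\label{vanish}
H^i(\G;\bZ\G\otimes A)\cong H^i(\pi;\bZ\pi\otimes A)=0\quad\text{for } i\neq d .
\end{equation}
Also $H^d(\G;\bZ\G)=\bZ^w$ is infinite cyclic, with $\G$ acting through a character $w\colon\G\to\{\pm1\}$.

\begin{lemma}\label{periodic}
Let $F\neq 1$ be a finite subgroup of $\G$. If $d$ is even, then $w(F)=1$ and $F$ has periodic cohomology with period dividing $d$. If $d$ is odd, then $|F|=2$ and $w(F)\neq 1$.
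\end{lemma}

\begin{proof}
Let $\CC^*$ be the cellular cochain complex of $E$, and $\CC_c^*$ the subcomplex of finitely supported cochains. The cohomology of $\CC^*$ is $\bZ$ in degree $0$. That of $\CC^*_c$ is $H^*(\G;\bZ\G)$, which is $\bZ^w$ in degree $d$ \cite[VIII.7]{Br}.

An element $g\neq1$ of $F$ has finite centralizer, so it fixes only finitely many cosets in each orbit $\G/K$ with $K$ finite. Hence $F$ permutes all but finitely many cells of $E$ freely, and the two complexes agree on the remaining cells. Each term of the bounded complex $\DD=\CC^*/\CC_c^*$ therefore has the form $\bZ F\otimes A$, and is cohomologically trivial. The cohomology of $\DD$ is $\bZ$ in degree $0$ and $\bZ^w$ in degree $d-1$. This gives an exact sequence
$$0\to\bZ\to\DD^0\to\cdots\to\DD^{d-2}\to K\to\bZ^w\to0,$$
where $K\subset \DD^{d-1}$ is the module of cocycles. The module $K$ is also cohomologically trivial, because $0\to K\to\DD^{d-1}\to\DD^d\to\cdots$ is a finite exact sequence. Thus
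$$\wh H^i(H;\bZ^w)\cong\wh H^{i+d}(H;\bZ)\quad\text{for all } i \text{ and all } H\leq F .$$

Take $H=\la g\ra\neq1$ and $i=-d$. The right side is non-zero, while the left side vanishes unless $w(g)=(-1)^d$. If $d$ is odd, it follows that $w$ is injective on $F$. If $d$ is even, then $w(F)=1$ and $\wh H^d(F;\bZ)\cong\bZ/|F|$, which gives periodicity \cite[VI.9]{Br}.
\end{proof}

Let $\cM$ be a set of representatives for the finitely many conjugacy classes of non-trivial maximal finite subgroups. Each $F\in\cM$ is its own normalizer. We write $H_*(\G,\cM;-)$ and $H^*(\G,\cM;-)$ for the relative groups of the map $\coprod_{F\in\cM}BF\to B\G$. The conclusion of the next result is condition (H) of \cite{DL}.

\begin{theorem}\label{H}
If $\G$ satisfies \textup{(M)}, then for every $F\in\cM$ the $F$-component
$$\partial_F\colon H_d(\G,\cM;\bZ^w)\to H_{d-1}(F;\bZ^w)$$
of the boundary map is surjective.
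\end{theorem}

\begin{proof}
We need two facts. The first is that, naturally in the $\G$-module $L$,
\begin{equation}\label{top}
H^d(\G,\cM;L)\cong\bZ^w\otimes_{\bZ\G}L .
\end{equation}
By (M), the singular set $E^s$ is the disjoint union, over all maximal finite subgroups $F'$, of the complexes $E_{F'}=\bigcup_{1\neq H\leq F'}E^H$. The inclusion $E^{F'}\subset E_{F'}$ is a homotopy equivalence on $H$-fixed sets for $1\neq H\leq F'$, and these include all the isotropy groups. So $E_{F'}$ is contractible, and its stabilizer is $F'$. It follows that $H^*(\G,\cM;-)$ is computed by the finite free $\bZ\G$-complex $C_*(E,E^s)$.

Since $H^i(F';\bZ\G)=0$ for $i>0$, the dual complex $\Hom_{\bZ\G}(C_*(E,E^s),\bZ\G)$ has cohomology $H^i(\G;\bZ\G)$ in degrees $i\geq2$. It is thus a finite free complex whose top cohomology is $\bZ^w$, in degree $d$. Tensoring with $L$ gives (\ref{top}).

The second fact is that for every $F$-module $L$,
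\begin{equation}\label{ind}
H^i(\G;\bZ\G\otimes_{\bZ F}L)=0\quad\text{for } i<d .
\end{equation}
Embed $L$ in $\bZ F\otimes L$, with quotient $L'$. By (\ref{vanish}), the group in (\ref{ind}) is a quotient of $H^{i-1}(\G;\bZ\G\otimes_{\bZ F}L')$. So (\ref{ind}) follows by induction on $i$.

Now put $L=\bZ^w\otimes\bQ/\bZ$. The Pontryagin dual of $\partial_F$ is the coboundary $\delta\colon H^{d-1}(F;L)\to H^d(\G,\cM;L)$, and we must show that it is injective. Let $I=\bZ\G\otimes_{\bZ F}L$. There are an $F$-map $\iota\colon L\to I$ and a $\G$-map $\epsilon\colon I\to L$ with $\epsilon\iota=1$. By (\ref{top}), the map induced by $\epsilon$ on $H^d(\G,\cM;-)$ is
$$\bZ^w\otimes_{\bZ F}L\to\bZ^w\otimes_{\bZ\G}L,$$
which is the identity of $\bQ/\bZ$. If $\delta x=0$, then $\epsilon_*\delta(\iota_*x)=0$, and so $\delta(\iota_*x)=0$. Hence $\iota_*x$, placed in the $F$-summand, comes from $H^{d-1}(\G;I)$. This group is zero by (\ref{ind}). Therefore $x=\epsilon_*\iota_*x=0$.
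\end{proof}

\section{The finite subgroups}

We return to the setting of the introduction, with $G$ pseudofree. Lemma \ref{periodic} allows dihedral subgroups of order $2p$ when $4\mid d$. To exclude them we run Milnor's argument \cite{Mi} on the Gromov boundary, which need not be a manifold.

\begin{lemma}\label{milnor}
A finite subgroup $F\leq\G$ contains at most one involution.
\end{lemma}

\begin{proof}
Put $S=\partial\G$ and $n=d-1$. If $g\in\G$ fixes a point of $S$, it moves a geodesic ray by a bounded amount. Then $\gamma^{-1}g\gamma$ takes a single value for infinitely many $\gamma\in\G$, and the centralizer of $g$ is infinite. So $F$ acts freely on $S$.

We use \v Cech cohomology with coefficients $\bZ/2$. By Bestvina \cite[Theorem 2.8]{Be}, $S$ is a homology $n$-manifold with the homology of $S^n$. It is therefore a cohomology manifold, and Poincar\'e duality holds in $S\times S$ \cite[V.9, V.16]{Bre}. Let $a$ generate $H^n(S)$, and let $\tau$ be the involution of $S\times S$ exchanging the factors. By the Borel spectral sequence, a class in $H^n_\tau(S\times S)$ is determined by its restrictions to $H^n(S\times S)$ and to a fixed point of $\tau$.

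Let $t\in F$ be an involution and put $A=\{(x,tx)\}$. This set is $\tau$-invariant and misses the diagonal. By duality, $H^i(S\times S,S\times S-A)$ is zero for $i<n$ and $\bZ/2$ for $i=n$. The generator thus lifts to equivariant cohomology, and gives a class $U\in H^n_\tau(S\times S)$ which vanishes off $A$. Its image in $H^n(S\times S)$ is dual to $[A]\neq0$ and is $\tau$-invariant, so it equals $a\times1+1\times a$. Hence $U$ is the transfer $\tr(a\times 1)$.

For $g\in F$, put $A'=\{(gx,gtx)\}$. This is a copy of $S$ on which $\tau$ acts freely, and $U$ restricts to $\tr(a)\in H^n(A'/\tau)$. The Gysin sequence shows that this class is non-zero. So $A'$ meets $A$, and $gtx=tgx$ for some $x\in S$. As $F$ acts freely, $t$ is central in $F$. Two distinct involutions would now generate $(\bZ/2)^2$, contrary to Lemma \ref{periodic}.
\end{proof}

\begin{lemma}\label{M}
If $\G$ has no non-abelian subgroup of order $pq$ with $p,q$ odd primes, then $\G$ satisfies \textup{(M)}.
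\end{lemma}

\begin{proof}
Let $T\leq\G$ have prime order. It is enough to find a finite subgroup which contains every finite subgroup $F\geq T$.

Suppose that $|F|$ is odd. Its Sylow subgroups are cyclic by Lemma \ref{periodic}, so $F=A\rtimes B$ with $A$ and $B$ cyclic of coprime orders. If $T\leq A$, then $T$ is normal in $F$. Otherwise we may assume $T\leq B$. By hypothesis $T$ centralizes each subgroup of prime order in $A$. Since the action is coprime, $T$ centralizes $A$, and so is central in $F$. In both cases $F\leq N_\G(T)$.

Suppose that $|F|$ is even. Its unique involution $z$ is central, so $z$ lies in the finite group $N_\G(T)$. By Lemma \ref{milnor} it is the only involution there. Thus $z$ does not depend on $F$, and $C_\G(z)$ contains both $F$ and $N_\G(T)$.

The required subgroup is therefore $N_\G(T)$ if this has odd order, and $C_\G(z)$ otherwise.
\end{proof}

\begin{lemma}\label{necessary}
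If $G$ is realized, then $\G$ acts properly and cocompactly on $\wt M$, each non-trivial finite subgroup fixes exactly one point, and $\G$ satisfies \textup{(M)}.
\end{lemma}

\begin{proof}
The group of lifts of the action is isomorphic to $\G$, because $\pi$ has trivial centre. The singular set is discrete \cite[Prop.~2.3]{CDK}. By Smith theory, a subgroup of prime order has exactly one fixed point. Hence so does every element $g\neq1$ of finite order, since $g$ commutes with its powers.

We now count as in Kulkarni \cite{Ku}. Let $F\neq1$ be finite, and let $x_1,\dots,x_r$ represent its singular orbits. Counting pairs $(g,x)$ with $g\neq 1$ and $gx=x$ gives
$$1-\frac1{|F|}=\sum_{i=1}^r\Big(1-\frac1{|F_{x_i}|}\Big).$$
Each summand is at least $1/2$, so $r=1$ and $F_{x_1}=F$. Any finite subgroup containing $F$ must fix the same point $x_1$. So the stabilizer of $x_1$ is the unique maximal one.
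\end{proof}

A \emph{Swan complex} for $F$ is a free $F$-CW complex $S_F\simeq S^{d-1}$ of dimension $d-1$. For $d$ even, an oriented Swan complex has a $k$-invariant in $H_{d-1}(F;\bZ)$, the image of the fundamental class of $S_F/F$. If $F$ has period dividing $d$, every generator of this cyclic group arises in this way. Here is the part of the Existence Theorem of \cite[\S1.3]{DL} that we need.

\begin{theorem}[Davis--L\"uck]\label{DL}
Let $d\geq 6$ be even, and let $\pi$ be the hyperbolic fundamental group of a closed aspherical $d$-manifold. Let $\G$ be an extension of $\pi$ by a finite group, satisfying \textup{(M)}. Assume that for every $F\in\cM$:
\begin{enumerate}
\item[(1)] $N_\G(F)=F$ and $w(F)=1$;
\item[(2)] $\partial_F$ is surjective;
\item[(3)] the image under $\partial_F$ of the preferred generator of $H_d(\G,\cM;\bZ^w)\cong\bZ$ is the $k$-invariant of an oriented Swan complex for $F$.
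\end{enumerate}
Assume also that $4\mid d$ or that every $F\in\cM$ has odd order. Then $\G$ acts properly and cocompactly on a contractible $d$-manifold.
\end{theorem}

\begin{proof}[The proof of Theorem A]
The necessity of (M) is Lemma \ref{necessary}. Conversely, assume (M). If $\G$ is torsion-free, then $G$ is realized by \cite[Remark 1.21]{Lu}. Otherwise $d$ is even, since for odd $d$ all torsion has order two by Lemma \ref{periodic}. The same lemma gives (1) in Theorem \ref{DL}, and Theorem \ref{H} gives (2). The class in (3) is then a generator and $F$ has period dividing $d$, so (3) holds.

Let $W$ be the resulting contractible $\G$-manifold. The Borel conjecture for hyperbolic groups \cite{BL} provides a homeomorphism $W/\pi\cong M$ inducing the identity on $\pi$. It carries the action of $G$ to $M$, and this proves (i).

If (M) fails, then by Lemma \ref{M} the group $\G$ contains a non-abelian subgroup of order $pq$, with $p>q$ odd primes. This subgroup embeds in $G$, as $\pi$ is torsion-free. Its period is $2q$, so $2q\mid d$ by Lemma \ref{periodic}. This proves (ii).
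\end{proof}

\section{The examples}

Fix a finite group $G$ and an even integer $d\geq6$, and put $n=d-1$.

\begin{definition}
A \emph{block} is a closed connected oriented PL $n$-manifold $N$ with a homomorphism $\Lambda=\pi_1(N)\to G$, such that:
\begin{enumerate}
\item the cover $\wh N$ belonging to the kernel is homeomorphic to the boundary of a handlebody $\natural_r(S^1\times D^n)$;
\item non-trivial elements of finite order in $\Lambda$ have finite centralizers.
\end{enumerate}
\end{definition}

Let $V$ be a compact connected oriented PL $d$-manifold whose boundary components are blocks $N_i$, with a homomorphism $\pi_1(V)\to G$ extending the given ones. Form a connected sum $V'$ of $V$ with copies of $S^1\times S^n$, so that the homomorphism extends to a surjection.

We apply relative strict hyperbolization (\cite{CD}, \cite{DJW}, \cite{Bel}) to $V'$. It produces a compact connected oriented PL manifold $J$ with $\partial J=\partial V$, and a degree one map $J\to V'$ which is the identity on the boundary. The groups $\Lambda_i=\pi_1(N_i)$ inject into $\G=\pi_1(J)$, and $\G$ is hyperbolic relative to them. The complex $Z$ obtained from $\wt J$ by coning off each boundary component is CAT$(-1)$, hence contractible. Let $\pi$ be the kernel of the surjection $\G\to G$.

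\begin{lemma}\label{fill}
The group $\pi$ is hyperbolic, and is the fundamental group of a closed oriented aspherical $d$-manifold $M$. Conjugation embeds $G$ in $\Out(\pi)$ as an orientation-preserving pseudofree subgroup, with extension $\G$. The centralizer of each element of prime order in $\G$ lies in a conjugate of some $\Lambda_i$.
\end{lemma}

\begin{proof}
The $\Lambda_i$ are virtually free, so $\G$ and $\pi$ are hyperbolic \cite[Cor.~2.41]{Os}. Let $M$ be the union of $\wt J/\pi$ with a handlebody on each boundary component. This does not change the fundamental group. The universal cover $\wt M$ is obtained from $\wt J$ by attaching a contractible space to each boundary component. So $\wt M\simeq Z$ is contractible.

An element of prime order acts on $Z$ freely away from the cone points. By Smith theory it fixes exactly one of them. Its centralizer lies in the stabilizer of that point, which is conjugate to some $\Lambda_i$, and so the centralizer is finite. It follows that all non-trivial elements of finite order have finite centralizers. The centralizer of $\pi$ in $\G$ meets $\pi$ trivially, so it is finite, and therefore trivial. Thus $G$ embeds in $\Out(\pi)$.

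Finally, the natural map $H_d(\pi)\to H_d(Z/\pi)$ is a $G$-isomorphism. The action on the target is trivial because $J$ is oriented.
\end{proof}

\begin{proposition}\label{odd}
Let $F\leq G$ be non-abelian of order $pq$, where $p>q$ are odd primes and $2q\mid d$. Let $Q\leq F$ have order $q$. There is a block $N$ with $\pi_1(N)=F*_QF$, mapping to $F$ by the identity on each factor.
\end{proposition}

\begin{proof}
Petrie \cite{Pe} constructed a free smooth action of $F$ on a homotopy $(2q-1)$-sphere. Triangulating and taking joins gives a free PL action on $S=S^n$. Write $n=2m+1$, so that $m\geq2$.

Let $K$ be the $m$-skeleton of an invariant triangulation of $S$. It is homotopy equivalent to a wedge of $m$-spheres, and the complement of a regular neighbourhood of $K$ is a regular neighbourhood of the dual $m$-skeleton. We will move $K$ by $Q$-equivariant ambient isotopies, which preserve these properties. By the \emph{translates} of a $Q$-invariant set $K$ we mean the $p$ sets $gK$, for $gQ\in F/Q$. Since $2m<n$, general position makes the covering $S/Q\to S/F$ injective on $K/Q$. The translates of $K$ are then pairwise disjoint.

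\smallskip
\emph{Step 1: the linking numbers.} For $g\notin Q$, consider the bilinear form $\lambda_g(x,y)=\lk(x,gy)$ on $H_m(K)$. It determines $\lambda_h$ for all $h\in QgQ\cup Qg^{-1}Q$. We have $Q\cap gQg^{-1}=1$, and $QgQ\neq Qg^{-1}Q$ because $q$ is odd.

Choose $m$-simplices $\sigma,\sigma'$ of $K$. Replace $\sigma$ by its connected sum with a small meridian $m$-sphere of $g\sigma'$, along a thin tube that embeds in $S/F$ and avoids the translates of $K$. Do this $Q$-equivariantly. The meridian bounds a disc missing $K$, so the change is made by a $Q$-isotopy.

During the isotopy, $K$ crosses $hK$ only if $h\in QgQ\cup Qg^{-1}Q$. The two group-theoretic facts above show that $K$ crosses $gK$ exactly once. Hence $\lambda_g(x,y)$ changes by $\pm x_\sigma y_{\sigma'}$, where $x_\sigma$ is the coefficient of $\sigma$ in the cycle $x$. Either sign can be chosen. These forms span all bilinear forms on $H_m(K)$, since $H_m(K)$ is a direct summand of the chain group. Treating one pair of double cosets at a time, we arrange that every $\lambda_g$ is zero.

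\smallskip
\emph{Step 2: separating the translates.} Call the translates $K_1,\dots,K_p$. We find disjoint PL balls $B_i$ with $K_i\subset\Int B_i$, by induction on $i$. Let $U$ be the complement of $B_1,\dots,B_{i-1}$ and $K_{i+1},\dots,K_p$. It is $(m-1)$-connected, and $\pi_m(U)\cong\bigoplus_{j>i}H^m(K_j)$ by Alexander duality. By Step 1, $K_i$ is null-homotopic in $U$.

Zeeman's engulfing theorem \cite[Ch.~7]{Ze} states that a null-homotopic compact $m$-polyhedron in a $k$-connected PL $n$-manifold lies in a ball, provided $m\leq n-3$ and $2m\leq n+k-2$. With $k=m-1$, both inequalities hold since $m\geq2$. This gives $B_i$.

\smallskip
\emph{Step 3: gluing.} Let $A$ be a $Q$-invariant regular neighbourhood of $K$, so thin that its translates lie in the interiors of the $B_i$. Put $A'=S-\Int A$. This is a regular neighbourhood of an $m$-complex. By general position and shrinking, there is a $Q$-equivariant PL homeomorphism $\psi$ of $S$, isotopic to the identity, for which the translates of $\psi A'$ are disjoint. Define
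$$\wh N=\Big(S-\bigcup g\Int A\Big)\cup\Big(S-\bigcup g\Int\psi A'\Big),$$
gluing $g\,\partial A$ to $g\psi\,\partial A'$ by $g\psi g^{-1}$. This is an oriented manifold with a free orientation-preserving $F$-action. Put $N=\wh N/F$. The two pieces and $\partial A$ are simply connected, because the spines have codimension $m+1\geq 3$. So $\pi_1(N)=F*_QF$, and $\wh N$ is the cover belonging to the map onto $F$.

Cut the first piece along the spheres $\partial B_i$. If $K_i=gK$, then $B_i-g\Int A$ equals $gA'$ with the open ball $S-B_i$ removed. When it is attached to the second piece, it fills in $g\psi A'$ except for one ball. Hence $\wh N$ is an oriented union of two $p$-holed spheres along their boundaries. It is therefore the boundary of $\natural_{p-1}(S^1\times D^n)$.

In the Bass--Serre tree of $F*_QF$, an element of order $p$ fixes just one vertex. An element of order $q$ fixes just one edge, since $Q$ has only one fixed point in $F/Q$. So their centralizers are finite.
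\end{proof}

\begin{proposition}\label{even}
Suppose that $d\equiv2\pmod4$ and $|G|$ is even. Then $V$ can be chosen so that the subgroup $G\leq\Out(\pi)$ of Lemma \ref{fill} is not realized.
\end{proposition}

\begin{proof}
Let $D_\infty=\la a\ra*\la b\ra$ with $a^2=b^2=1$, and send $a$ and $b$ to the same involution of $G$. Let $P$ be the boundary connected sum of two copies of $\RP^n\times I$. Its boundary consists of $N_0=\RP^n\#\RP^n$ and two copies of $\RP^n$. Coning off the boundary spheres of $\wt P$ gives a contractible space.

The Whitehead group of $D_\infty$ is zero, and Cappell \cite{Ca} showed that $L_d(\bZ D_\infty)$ is not finitely generated. So we can choose
$$\theta\in L_d(\bZ D_\infty)\quad\text{outside the image of}\quad L_d(\bZ\la a\ra)\oplus L_d(\bZ\la b\ra).$$
Wall's realization theorem \cite{Wa} gives a PL normal map $(V;N_0,N)\to N_0\times(I;0,1)$ with obstruction $\theta$. It is the identity on $N_0$ and a homotopy equivalence $h$ on $N$. The double cover of $N$ is homotopy equivalent to $S^1\times S^{n-1}$, hence homeomorphic to it. Thus $N_0$ and $N$ are blocks.

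Construct $J$, $\G$ and $M$ from $V$, and let $\rho\colon\G\to D_\infty$ be induced by $J\to V'\to V\to N_0$. By Lemma \ref{fill}, each element of prime order in $\G$ is an involution with centralizer of order two. So all non-trivial finite subgroups have order two.

The space $X=P\cup_{N_0}J\cup_hP$ is a finite oriented Poincar\'e pair with fundamental group $\G$. Its boundary consists of four copies of $\RP^n$. The normal map on $V$ extends to a degree one normal map
$$f\colon P\cup_{N_0}J\cup_N(-V)\cup_{N_0}P\to X$$
from a manifold. It is a homeomorphism on the boundary, and $\rho_*\sigma(f)=\pm\theta$. Let $W$ be obtained from $\wt X$ by coning off the boundary spheres. As in Lemma \ref{fill}, $W$ is contractible, and its cone points correspond bijectively to the involutions of $\G$.

\smallskip
\emph{Step 1: if $G$ is realized, then $(X,\partial X)$ is homotopy equivalent to a manifold with boundary.} By Lemma \ref{necessary}, the singular points of $\wt M$ also correspond to the involutions. Remove them and divide by $\G$. Each end of the resulting manifold is doubly covered by the end of a punctured disc, so it is tame with group $\bZ/2$. Since $\wt K_0(\bZ[\bZ/2])=0$ and $d\geq6$, Siebenmann's theorem (\cite{Si}, \cite{KS}) completes it to a compact orientable manifold $X'$. The boundary components are homotopy equivalent to $\RP^n$, and $\wt M$ is recovered from $\wt X'$ by attaching cones.

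Any $\G$-map $\wt M\to W$ induces a homotopy equivalence $M\to W/\pi$. Orient $X'$ so that this has degree one. Choose a homotopy equivalence $\partial X'\to\partial X$ which respects the indexing by involutions and has degree $+1$ on each component. This is possible because $\RP^n$ has an orientation-reversing homeomorphism. Cone its lift, and extend over the free cells to a $\G$-map $\wt M\to W$.

The pair $(W,\wt X)$ is $(d-1)$-connected, and $\pi_d(W,\wt X)$ is the permutation module on the involutions. So there is a single obstruction to deforming $\wt X'$ into $\wt X$, equivariantly and relative to the boundary. It lies in
$$H^d(X',\partial X';\pi_d(W,\wt X))\cong H_0(\G;\pi_d(W,\wt X)),$$
which is free abelian on the conjugacy classes of involutions. Let $k$ be its coordinate at one class. Computing the degree over a corresponding cone point gives $1=1+2k$, so $k=0$. (Compare the isovariance arguments in \cite{CDK} and \cite{Lu}.)

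The spaces $\wt X'$ and $\wt X$ are simply connected, and their reduced homology is freely generated by the boundary spheres. So the deformed map gives a homotopy equivalence $(X',\partial X')\to(X,\partial X)$.

\smallskip
\emph{Step 2: a contradiction.} Composing $f$ with a homotopy inverse gives a degree one normal map $f'$ with target the manifold $X'$. It is a homotopy equivalence on the boundary, and $\rho_*\sigma(f')=\pm\theta$. Represent $\rho$ by a map
$$X'\to BD_\infty=B\la a\ra\cup[0,1]\cup B\la b\ra$$
which sends each boundary component into $B\la a\ra$ or $B\la b\ra$. Let $Y\subset\Int X'$ be the transverse preimage of the midpoint, and make $f'$ transverse to $Y$.

The quadratic kernel \cite{Ra} of $f'$ over $\bZ D_\infty$ is now a union of two quadratic Poincar\'e pairs, induced from $\bZ\la a\ra$ and $\bZ\la b\ra$. Their common boundary is induced from the kernel over $Y$ with coefficients in $\bZ$. That kernel is null-bordant, because $L_{d-1}(\bZ)=0$. Inserting a null-bordism expresses $\pm\theta$ as a sum of classes induced from $\bZ\la a\ra$ and $\bZ\la b\ra$. This contradicts the choice of $\theta$.
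\end{proof}

\begin{proof}[The proof of Theorem B]
Assume (ii). If $d$ is odd and $G$ preserves orientation, then $\G$ is torsion-free by Lemma \ref{periodic}. If $d$ is even, then $4\mid d$ or $|G|$ is odd. In each case Theorem A applies. Since (b) does not hold, it shows that $G$ is realized.

In case (a), Proposition \ref{even} shows that (i) fails. In case (b), apply Lemma \ref{fill} to $V=N\times I$, with $N$ from Proposition \ref{odd}. Then $\G$ contains $F*_QF$. Its two factors are finite subgroups which meet non-trivially and generate an infinite group. So $\G$ violates (M), and $G$ is not realized by Lemma \ref{necessary}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} A.~Bartels and W.~L\"uck, \emph{The Borel conjecture for hyperbolic and CAT(0)-groups}, Ann. of Math. 175 (2012), 631--689.

\bibitem{Bel} I.~Belegradek, \emph{Aspherical manifolds with relatively hyperbolic fundamental groups}, Geom. Dedicata 129 (2007), 119--144.

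\bibitem{Be} M.~Bestvina, \emph{Local homology properties of boundaries of groups}, Michigan Math. J. 43 (1996), 123--139.

\bibitem{BBH} B.~Bleile, I.~Bokor and J.~A.~Hillman, \emph{Poincar\'e duality complexes with highly connected universal cover}, arXiv:1605.00096.

\bibitem{BW} J.~Block and S.~Weinberger, \emph{On the generalized Nielsen realization problem}, Comment. Math. Helv. 83 (2008), 21--33.

\bibitem{Bre} G.~E.~Bredon, \emph{Sheaf theory}, 2nd ed., Springer, 1997.

\bibitem{Br} K.~S.~Brown, \emph{Cohomology of groups}, Springer, 1982.

\bibitem{Ca} S.~E.~Cappell, \emph{On connected sums of manifolds}, Topology 13 (1974), 395--400.

\bibitem{CD} R.~Charney and M.~W.~Davis, \emph{Strict hyperbolization}, Topology 34 (1995), 329--350.

\bibitem{CDK} F.~Connolly, J.~F.~Davis and Q.~Khan, \emph{Topological rigidity and actions on contractible manifolds with discrete singular set}, Trans. Amer. Math. Soc. Ser. B 2 (2015), 113--133.

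\bibitem{DL} J.~F.~Davis and W.~L\"uck, \emph{On Nielsen realization and manifold models for classifying spaces}, Trans. Amer. Math. Soc. 377 (2024), 7557--7600.

\bibitem{DJW} M.~W.~Davis, T.~Januszkiewicz and S.~Weinberger, \emph{Relative hyperbolization and aspherical bordisms}, J. Differential Geom. 58 (2001), 535--541.

\bibitem{Ha} I.~Hambleton, \emph{A remark about dihedral group actions on spheres}, arXiv preprint, 2009.

\bibitem{Hi} J.~A.~Hillman, \emph{An indecomposable $PD_3$-complex: II}, arXiv:math/0412248.

\bibitem{HKK} K.~Hilman, D.~Kirstein and C.~Kremer, \emph{Equivariant Poincar\'e duality for cyclic groups of prime order and the Nielsen realisation problem}, arXiv:2409.02220.

\bibitem{Ker} S.~P.~Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. 117 (1983), 235--265.

\bibitem{KS} R.~C.~Kirby and L.~C.~Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Princeton Univ. Press, 1977.

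\bibitem{Kr} C.~Kremer, \emph{On the Nielsen realisation problem for cyclic groups of prime order}, arXiv:2608.30620.

\bibitem{Ku} R.~S.~Kulkarni, \emph{Pseudofree actions and Hurwitz's $84(g-1)$ theorem}, Math. Ann. 261 (1982), 209--226.

\bibitem{Lu} W.~L\"uck, \emph{On Brown's problem, Poincar\'e models for the classifying spaces for proper actions and Nielsen realization}, arXiv preprint, 2022.

\bibitem{MS} D.~Meintrup and T.~Schick, \emph{A model for the universal space for proper actions of a hyperbolic group}, New York J. Math. 8 (2002), 1--7.

\bibitem{Mi} J.~Milnor, \emph{Groups which act on $S^n$ without fixed points}, Amer. J. Math. 79 (1957), 623--630.

\bibitem{Os} D.~V.~Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006), no.~843.

\bibitem{Pe} T.~Petrie, \emph{Free metacyclic group actions on homotopy spheres}, Ann. of Math. 94 (1971), 108--124.

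\bibitem{Ra} A.~Ranicki, \emph{The algebraic theory of surgery I, II}, Proc. London Math. Soc. 40 (1980), 87--283.

\bibitem{RS} F.~Raymond and L.~L.~Scott, \emph{Failure of Nielsen's theorem in higher dimensions}, Arch. Math. 29 (1977), 643--654.

\bibitem{Si} L.~C.~Siebenmann, \emph{The obstruction to finding a boundary for an open manifold of dimension greater than five}, thesis, Princeton, 1965.

\bibitem{Wa} C.~T.~C.~Wall, \emph{Surgery on compact manifolds}, 2nd ed., Amer. Math. Soc., 1999.

\bibitem{Ze} E.~C.~Zeeman, \emph{Seminar on combinatorial topology}, IH\'ES, 1963--66.

\end{thebibliography}

\end{document}
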